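\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\op}{\operatorname}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\ac}{\mathfrak{a}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}

\begin{document}

\title{Counting the eigenvalues of a non-degenerate magnetic Laplacian
with ladder operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L. Charles proved that, on high powers of a line bundle with non-degenerate
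curvature, the size of each eigenvalue cluster of the magnetic Laplacian is a
Riemann-Roch number. We give a short proof using differential operators only.
The antiholomorphic Taylor polynomial of a section nearly intertwines the
Laplacian with a sum of two harmonic oscillators, and the min-max principle
then reduces the count to the index of a Dirac operator. The same argument
yields the spectral gaps. In a last section, which the count does not use, we
also recover the kernel asymptotics of the cluster projectors.
\end{abstract}

\section{Introduction}

Let $L$ be a Hermitian line bundle with non-degenerate curvature over a closed
manifold. As $k\to\infty$, the low eigenvalues of the magnetic Laplacian of
$L^k$, divided by $k$, concentrate on a union of intervals. Charles \cite{C1}
computed the exact number of eigenvalues lying between two gaps of this set.
His proof first establishes a complete asymptotic expansion for the Schwartz
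kernel of the spectral projector, and then extracts the rank of the projector
with the operator calculus of \cite{C2}.

We show that the count can be obtained directly, without resolvents, Schwartz
kernels, Toeplitz operators or localisation. Apart from the basic spectral
theory of elliptic operators, the one result we quote for it is the
Atiyah-Singer theorem.

\subsection{The magnetic Laplacian}

Let $(M^{2n},g)$ be a closed Riemannian manifold. Let $L\to M$ be a Hermitian
line bundle with a unitary connection of curvature $\frac1i\om$, where $\om$ is
non-degenerate. Let $A\to M$ be a Hermitian vector bundle and $V$ a smooth
Hermitian endomorphism of $A$. All $L^2$ products are taken with respect to
$\mu=\om^n/n!$. Any other volume form can be absorbed into the metric of $A$.

We consider formally self-adjoint operators $\Delta_k$ on
$\Ci(M,L^k\otimes A)$, $k\geqslant1$, given in local coordinates and
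trivialisations of $A$ by
\begin{equation}\label{eq:B}
\Delta_k=-\tfrac12\sum g^{ij}\nabla_i\nabla_j+kV+\sum f_i\nabla_i+f_0 .
\end{equation}
Here $\nabla_i$ is the covariant derivative of $L^k$ along $\partial_{x_i}$,
and the matrix functions $f_i$, $f_0$ are independent of $k$. This is the
general class treated in \cite{C1}. It contains the magnetic Laplacian
$\frac12\nabla^*\nabla+kV$ for any connection on $A$.

\subsection{Pointwise data}

Define $j_B$ by $\om=g(j_B\,\cdot,\cdot)$, and let $j=|j_B|^{-1}j_B$ be the
associated almost complex structure. The bundle $T^{1,0}M$ carries the
Hermitian metric $\frac1i\om(u,\bar v)$ and the positive endomorphism
$B=\frac1i j_B$. Given a local unitary frame $(u_i)$ of $T^{1,0}M$, write
$Bu_j=\sum_iB_{ij}u_i$, and let $(z_i)$ be the dual linear coordinates on the
tangent spaces. Diagonalising $B$ at a point shows that the metric of $T^*M$ is
\begin{equation}\label{eq:metric}
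g^{-1}=\sum B_{ij}\,(u_i\otimes\bar u_j+\bar u_j\otimes u_i).
\end{equation}

Let $\D_m=\op{Sym}^m(T^{0,1}M)^*$ be the bundle of homogeneous polynomials of
degree $m$ in $\bar z$, with orthonormal frame $\bar z^\al/\sqrt{\al!}$,
$|\al|=m$. Set $\D=\bigoplus_m\D_m$. The harmonic oscillator
\[
\Box=\sum B_{ij}\,\bar z_i\,\partial_{\bar z_j}+\tfrac12\op{tr}B+V
\]
is independent of the frame. It restricts to a smooth Hermitian endomorphism of
each $\D_m\otimes A$, where it is bounded below by $cm-C$ with $c>0$. The set
\[
\Sigma=\bigcup_{y\in M}\op{sp}\Box_y
\]
is therefore a locally finite union of compact intervals, bounded from below.
For $\la\notin\Sigma$, the spaces
$F^\la_y=\op{Im}1_{(-\infty,\la)}(\Box_y)$ form a smooth vector bundle
$F^\la$ of finite rank. This bundle depends only on the component of
$\R\setminus\Sigma$ containing $\la$.

\subsection{Eigenvalue counts}

For a complex vector bundle $W$, put
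$\op{RR}(W)=\int_M\op{ch}(W)\op{Td}(M,j)$. Eigenvalues are always counted with
multiplicity. The following is the main theorem of \cite{C1}, Theorem 1.1
there. (We use the numbering of the first arXiv version.)

\begin{theo}\label{theo:main}
Let $a<b$ lie in $\R\setminus\Sigma$, and let $F$ be the bundle with fibres
$\op{Im}1_{[a,b]}(\Box_y)$. For all sufficiently large $k$,
\[
\sharp\,\op{sp}(k^{-1}\Delta_k)\cap[a,b]=\op{RR}(L^k\otimes F).
\]
In particular, if $[a,b]$ does not meet $\Sigma$, it contains no eigenvalue.
\end{theo}

Since $F^b=F^a\oplus F$ and $\op{RR}$ is additive, this follows from the next
statement, applied at $\la=a$ and $\la=b$.

\begin{theo}\label{theo:uniform}
For every $\Lambda\in\R$ there is $C>0$ with the following property. If
$k\geqslant C$, $\la\leqslant\Lambda$ and
$\op{dist}(\la,\Sigma)\geqslant Ck^{-1/2}$, then $\la$ is not an eigenvalue of
$k^{-1}\Delta_k$, and exactly $\op{RR}(L^k\otimes F^\la)$ eigenvalues are
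smaller than $\la$.
\end{theo}

Theorem \ref{theo:uniform} includes the $\bigo(k^{-1/2})$ bound of
\cite[Theorem 1.2]{C1} on the distance from an eigenvalue to $\Sigma$.

\subsection{Schwartz kernels}

For completeness we also prove the pointwise results of \cite{C1}. Let $U$ be a
chart, identified with a convex open subset of $\R^{2n}$, over which $A$ is
unitarily trivialised. Let $\tau(x,y)\in L_x\otimes\bar L_y$ be the parallel
transport along the segment from $y$ to $x$, and let
$|\xi|_y^2=\om_y(\xi,j\xi)$. Denote by $\Delta_y$ the Landau Hamiltonian of
$T_yM$, recalled in Section \ref{sec:landau}.

\begin{theo}\label{theo:kernel}
Let $\varphi\in\Ci_0(\R)$. The Schwartz kernel $P_k$ of
$\varphi(k^{-1}\Delta_k)$ is $\bigo(k^{-\infty})$ on compact sets disjoint from
the diagonal. For every $N$, uniformly on compact subsets of $U^2$,
\[
P_k(y+\xi,y)=\Bigl(\frac k{2\pi}\Bigr)^{n}\tau^k(y+\xi,y)\,
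e^{-\frac k4|\xi|_y^2}\sum_{\ell<N}k^{-\frac\ell2}c_\ell(y,k^{\frac12}\xi)
+\bigo(k^{n-\frac N2}).
\]
Each $c_\ell(y,\cdot)$ is a matrix-valued polynomial with the parity of $\ell$,
smooth in $y$ and of degree bounded independently of $y$. It depends only on
the germ of $\varphi$ along $\op{sp}\Box_y$. Finally,
$(2\pi)^{-n}e^{-|\xi|_y^2/4}c_0(y,\xi)$ is the value at $(\xi,0)$ of the kernel
of $\varphi(\Delta_y)$.
\end{theo}

In the language of \cite{C1}, the family $\varphi(k^{-1}\Delta_k)$ lies in
$\mathcal L^+(A)$ and has symbol $\varphi(\Box)$. The cluster projectors are a
special case, by Theorem \ref{theo:main}; see Section \ref{sec:consequences}.

\subsection{Comparison with earlier results}

The statements above are known, and our contribution lies in the proofs. The
leading term of the count is Demailly's Weyl law \cite{De}. The first cluster
was treated by Guillemin and Uribe \cite{GU}, Borthwick and Uribe \cite{BU},
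and Ma and Marinescu \cite{MM1}. Proposition \ref{prop:lowest} belongs to these
authors, and we reprove it by the usual Lichnerowicz argument. Gaps between
higher clusters were obtained by Faure and Tsujii \cite{FT} and by Kordyukov
\cite{K1}, by gluing local models. Charles later placed the resolvent and the
cluster projectors in a Heisenberg pseudodifferential calculus \cite{C3}.

The closest work is \cite{C2}. Up to normalisation, our operators $J_m$ are the
ladder operators $W_k$ introduced there, which in turn come from surfaces of
constant curvature \cite{IL,TP}. The idea of comparing a cluster with a twisted
lowest level is also due to Charles. In \cite{C1,C2}, the comparison map is
shown to be invertible by a symbolic calculus, which applies once the kernel
expansion of the projector is known. We replace both the expansion and the
calculus by Lemma \ref{lem:ladder} and a descending induction on $m$.

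Theorem \ref{theo:kernel} is due to Charles \cite{C1} and Kordyukov
\cite{K1,K2}. Our proof keeps the rescaling and the formal resolvent of
\cite{MM2}, the Helffer-Sj\"ostrand formula as used in \cite{K2}, and the
peaked sections of \cite{C1}. It avoids weighted resolvent estimates and the
composition of kernels by expanding the Dirac mass in Hermite functions.

\subsection{Outline of the paper}

Section \ref{sec:class} sets up approximate creation and annihilation
operators and proves two estimates. Section \ref{sec:lowest} treats the lowest
level. Theorem \ref{theo:uniform} is proved in Section \ref{sec:count}, which
completes the proof of the main theorem. Section \ref{sec:kernel} proves
Theorem \ref{theo:kernel}, using from the earlier sections only Section
\ref{sec:class}.

\section{A class of differential operators}\label{sec:class}

From now on
\[
\ep=k^{-1/2},\qquad H=k^{-1}\Delta_k,\qquad \Gamma(E)=\Ci(M,L^k\otimes E).
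\]
Constants never depend on $k$. Every auxiliary bundle $E$ is Hermitian and is
given a unitary connection, and local trivialisations are unitary.

\subsection{Commutation relations}

A family of operators $\Gamma(E)\to\Gamma(E')$ is \emph{admissible of order
$\leqslant q$} if, in local trivialisations of $E$ and $E'$, it is a finite sum
of terms
\[
\ep^\ell f\,(\ep\nabla_{X_1})\cdots(\ep\nabla_{X_r}),
\qquad \ell\geqslant0,\quad r\leqslant q .
\]
Here $\nabla$ is the connection of $L^k$, and the matrix function $f$ and the
complex vector fields $X_i$ are independent of $k$. We have
\begin{gather*}
[\ep\nabla_X,f]=\ep\,Xf,\qquad
(\ep\nabla_X)^*=-\ep\nabla_{\bar X}-\ep\op{div}\bar X,\\
[\ep\nabla_X,\ep\nabla_Y]=\tfrac1i\om(X,Y)+\ep\,(\ep\nabla_{[X,Y]}).
\end{gather*}
So admissible operators are stable under products and formal adjoints. We write
$P\equiv P'$ if $P-P'$ is $\ep$ times an admissible operator. This relation can
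be checked locally, and it is compatible with products and adjoints.

For a local unitary frame $(u_i)$ of $T^{1,0}M$, set
$\ac_i=\ep\nabla_{\bar u_i}$. Then $\ac_i^*\equiv-\ep\nabla_{u_i}$, and
\begin{equation}\label{eq:ccr}
[\ac_i,f]\equiv0,\qquad[\ac_i,\ac_j]\equiv0,\qquad
[\ac_i,\ac_j^*]\equiv\delta_{ij}.
\end{equation}
Each remainder in \eqref{eq:ccr} is $\ep$ times an operator of order
$\leqslant1$.

For any $E$, the connection of $L^k\otimes E$ gives the global operator
\[
\ac=\ep\nabla^{0,1}:\Gamma(E)\to\Gamma(\D_1\otimes E).
\]
Locally $\ac\equiv\sum\bar z_i\otimes\ac_i$, whichever connection is chosen on
$E$. Let $B$ act on $\D_1$ by $B\bar z_j=\sum_iB_{ij}\bar z_i$. We obtain two
non-negative operators on $\Gamma(E)$:
\[
\Num=\ac^*\ac\equiv\sum\ac_i^*\ac_i,\qquad
K=\ac^*B\ac\equiv\sum B_{ij}\ac_i^*\ac_j .
\]
By \eqref{eq:B}, \eqref{eq:metric} and \eqref{eq:ccr},
\begin{equation}\label{eq:H}
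H\equiv\tfrac12\sum B_{ij}(\ac_i^*\ac_j+\ac_j\ac_i^*)+V
\equiv K+\tfrac12\op{tr}B+V .
\end{equation}

\subsection{Two estimates}

Fix finitely many real vector fields spanning $TM$. For $s\in\Gamma(E)$, let
$\|s\|_q$ be the sum of the $L^2$ norms $\|Ps\|$, where $P$ runs over the
products of at most $q$ operators $\ep\nabla^{L^k\otimes E}_X$ with $X$ in this
family. Every admissible $P$ of order $\leqslant q$ satisfies
$\|Ps\|\leqslant C\|s\|_q$.

A formally self-adjoint family $G$ on $\Gamma(E)$ is of \emph{Laplace type} if
$G-\ep^2\nabla^*\nabla$ is admissible of order $\leqslant1$, for some
Riemannian metric on $M$. Both $H$ and $\Num$ are of Laplace type. For such a
$G$ we have
$\|\ep\nabla s\|^2\leqslant\langle Gs,s\rangle+C\|s\|_1\|s\|$, and hence
\begin{equation}\label{eq:garding}
\|s\|_1^2\leqslant C\langle Gs,s\rangle+C'\|s\|^2 .
\end{equation}
In particular $G$ is bounded below uniformly in $k$. Let $\E_\la(G)$ be the
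finite-dimensional space spanned by the eigensections of $G$ with eigenvalue
$\leqslant\la$.

\begin{lemme}\label{lem:bounded}
Let $G$ be of Laplace type, let $P$ be admissible and let $\Lambda\in\R$. Then
$\|Ps\|\leqslant C\|s\|$ for all $s\in\E_\Lambda(G)$.
\end{lemme}

\begin{proof}
Let $P$ be one of the products defining $\|\cdot\|_q$. The leading coefficients
of $G$ and $P$ are scalar, so $[G,P]$ has order $\leqslant q+1$. Applying
\eqref{eq:garding} to $Ps$ and summing over these products, we get
\[
\|s\|_{q+1}^2\leqslant C\bigl(\|Gs\|_q+\|s\|_{q+1}\bigr)\|s\|_q .
\]
Thus $\|s\|_{q+1}\leqslant C(\|Gs\|_q+\|s\|_q)$. The operator $G$ preserves
$\E_\Lambda(G)$ and is uniformly bounded on it. By induction,
$\|s\|_q\leqslant C_q\|s\|$ on this space for every $q$.
\end{proof}

The second estimate is a form of the Davis-Kahan inequality \cite{DK}.

\begin{lemme}\label{lem:intertwine}
Let $G$ be of Laplace type. Let $T$ and $G'$ be admissible, with $G'$ formally
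self-adjoint and $TG\equiv G'T$. Given $\Lambda$, there is $C$ such that,
whenever $\la\leqslant\Lambda$, $\delta>0$ and $G'\geqslant\la+\delta$,
\[
\|Ts\|\leqslant C\ep\,\delta^{-1}\|s\|\qquad\text{for all }s\in\E_\la(G).
\]
\end{lemme}

\begin{proof}
Adding one constant to $G$, $G'$, $\la$ and $\Lambda$, we may assume that
$G\geqslant0$. We may also assume $\E_\la(G)\neq0$, so that $\la\geqslant0$.
Let $t$ be the norm of $T$ on $\E_\la(G)$, attained at a unit vector $s$. Then
$Gs$ lies in $\E_\la(G)$ and has norm at most $\la$. By Lemma
\ref{lem:bounded},
\[
(\la+\delta)\,t\leqslant\|G'Ts\|\leqslant\|TGs\|+C\ep\leqslant\la t+C\ep .
\qedhere
\]
\end{proof}

\section{The lowest level}\label{sec:lowest}

Let $S=\bigwedge^\bullet\D_1$ be the bundle of $(0,\bullet)$-forms. We use the
index theorem in the following form \cite{AS,Du}. For a Hermitian bundle $W$,
an operator $\Ci(M,W\otimes S^{\rm even})\to\Ci(M,W\otimes S^{\rm odd})$ with
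the principal symbol of $\bar\partial+\bar\partial^*$ has index $\op{RR}(W)$.
This does not require $j$ to be integrable.

For an auxiliary bundle $E$, define $\Hilb(E)=\E_{1/2}(\Num)\subset\Gamma(E)$.

\begin{prop}\label{prop:lowest}
\begin{enumerate}
\item If $f\in\Hilb(E)$, then $\|\ac f\|\leqslant C\ep\|f\|$.
\item If $f\in\Gamma(E)$ is orthogonal to $\Hilb(E)$, then
$\|f\|\leqslant\sqrt2\,\|\ac f\|$.
\item For large $k$, $\dim\Hilb(E)=\op{RR}(L^k\otimes E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:ccr}, $\ac\Num\equiv(\Num+1)\ac$. So the first assertion is Lemma
\ref{lem:intertwine} with $\la=\delta=\frac12$. The second follows from the
spectral theorem, since $\|\ac f\|^2=\langle\Num f,f\rangle$.

For the third, give $S$ a connection which preserves the degree and is trivial
in degree $0$. Let $Q$ be the operator on $\Gamma(S\otimes E)$ given by $\ac$
followed by the exterior product, and let $D=Q+Q^*$. Locally
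$Q=\sum e_i\ac_i$ up to $\ep$ times a matrix function, where
$e_i=\bar z_i\wedge{}$. The relations $e_ie_j+e_je_i=0$ and
$e_ie_j^*+e_j^*e_i=\delta_{ij}$, together with \eqref{eq:ccr}, give
\[
D^2=\Num+\deg+\ep R,
\]
where $\deg=\sum e_ie_i^*$ is the form degree and $R$ has order $\leqslant1$.
By \eqref{eq:garding},
$|\langle Rs,s\rangle|\leqslant C\langle(\Num+1)s,s\rangle$. Hence, as
quadratic forms,
\begin{equation}\label{eq:compare}
(1-C\ep)(\Num+\deg+1)\leqslant D^2+1\leqslant(1+C\ep)(\Num+\deg+1).
\end{equation}

For large $k$ this gives $D^2\geqslant\frac34$ on odd forms. The operator $D$
sends an even eigensection of $D^2$ with non-zero eigenvalue to an odd one. So
on even forms the non-zero eigenvalues of $D^2$ are at least $\frac34$, and the
multiplicity of $0$ is the index $\op{RR}(L^k\otimes E)$. By
\eqref{eq:compare} and the min-max principle, $\Num+\deg$ has exactly this
number of eigenvalues $\leqslant\frac12$ on even forms. All of them occur in
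degree $0$, because $\Num\geqslant0$.
\end{proof}

\section{Proof of Theorem \ref{theo:uniform}}\label{sec:count}

\subsection{Ladder operators}

Define $J_m:\Gamma(A)\to\Gamma(\D_m\otimes A)$ inductively: $J_0$ is the
identity, and $J_m$ is $\frac1m\ac J_{m-1}$ followed by the product
$\D_1\otimes\D_{m-1}\to\D_m$. Locally,
\begin{equation}\label{eq:J}
J_m\equiv\frac1{m!}\Bigl(\sum\bar z_i\ac_i\Bigr)^m
\equiv\sum_{|\al|=m}\frac{\bar z^\al}{\al!}\,\ac^\al .
\end{equation}
For a given $p$, put $J=J_0\oplus\dots\oplus J_p$. One may think of $Js$ as the
antiholomorphic Taylor polynomial of $s$ at the scale $\ep$.

\begin{lemme}\label{lem:ladder}
\begin{enumerate}
\item $\ac J_m\equiv\iota J_{m+1}$, where $\iota$ is the bundle map
$\sum\bar z_i\otimes\partial_{\bar z_i}:\D_{m+1}\to\D_1\otimes\D_m$.
\item $J_mH\equiv(K+\Box)J_m$.
\item $JJ^*\equiv1+\ac^*P+P'\ac$ for some admissible $P$ and $P'$.
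\end{enumerate}
\end{lemme}

\begin{proof}
Set $J_{-1}=0$. From \eqref{eq:ccr} and \eqref{eq:J},
\[
J_m\ac_i\equiv\ac_iJ_m\equiv\partial_{\bar z_i}J_{m+1},\qquad
J_m\ac_i^*\equiv\ac_i^*J_m+\bar z_iJ_{m-1}.
\]
The first formula is assertion 1. Combining the two formulas gives
\[
J_m\ac_i^*\ac_j\equiv(\ac_i^*\ac_j+\bar z_i\partial_{\bar z_j})J_m ,
\]
and assertion 2 follows from \eqref{eq:H}.

In the orthonormal frame $\bar z^\al/\sqrt{\al!}$, the entries of $JJ^*$ are
$\equiv(\al!\be!)^{-1/2}\ac^\al(\ac^*)^\be$. Use \eqref{eq:ccr} to move every
$\ac_i$ to the right of every $\ac_j^*$. The constant term is
$\delta_{\al\be}$, and each other term starts with some $\ac_j^*$ or ends with
some $\ac_i$. This proves assertion 3 locally. A partition of unity makes it
global, since functions commute with $\ac^*$ modulo $\equiv$.
\end{proof}

Only finitely many components of $\R\setminus\Sigma$ meet $(-\infty,\Lambda]$.
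So we may fix one of them and let $\la\leqslant\Lambda$ vary in it. Write
$\delta=\op{dist}(\la,\Sigma)$ and $F=F^\la$. The constants below do not depend
on $\la$.

Since $\Box$ preserves the degree, $F=\bigoplus F_m$, where
$\D_m\otimes A=F_m\oplus F_m^\perp$ and
\[
\Box\leqslant\la-\delta\ \text{ on }F_m,\qquad
\Box\geqslant\la+\delta\ \text{ on }F_m^\perp .
\]
Choose $p$ such that $F_m=0$ for $m\geqslant p$. Give $\D_m\otimes A$ a
connection preserving this splitting. Then the orthogonal projector $\pi_m$
onto $F_m$ commutes with $\ac$, $K$ and $\Box$, and
$\Hilb(F)=\bigoplus\Hilb(F_m)$.

We shall prove that, if $\ep$ and $\ep/\delta$ are small enough,
\begin{equation}\label{eq:goal}
\sharp\,\op{sp}(H)\cap(-\infty,\la)\ \geqslant\ \dim\Hilb(F)\ \geqslant\
\sharp\,\op{sp}(H)\cap(-\infty,\la].
\end{equation}
The three numbers are then equal, and Proposition \ref{prop:lowest}(3) gives
Theorem \ref{theo:uniform}.

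\subsection{The lower bound}

We may assume $F\neq0$, so that $\min\Sigma\leqslant\la\leqslant\Lambda$. Let
$f\in\Hilb(F)$ be a unit vector. By Lemma \ref{lem:bounded} and Proposition
\ref{prop:lowest}(1), for all admissible $P$ and $P'$,
\[
\langle(\ac^*P+P'\ac)f,f\rangle
=\langle Pf,\ac f\rangle+\langle\ac f,P'^*f\rangle=\bigo(\ep).
\]
By Lemma \ref{lem:ladder}, $JJ^*\equiv1$ up to terms of the form
$\ac^*P+P'\ac$. Since $K=\ac^*B\ac$ and $\Box\ac^*\equiv\ac^*\Box$, we also
have $JHJ^*\equiv(K+\Box)JJ^*\equiv\Box$ up to such terms. The remainders
hidden in $\equiv$ contribute $\bigo(\ep)$, again by Lemma \ref{lem:bounded}.
Therefore
\[
\langle(H-\la)J^*f,J^*f\rangle=\langle(\Box-\la)f,f\rangle+\bigo(\ep)
\leqslant-\delta+C\ep .
\]
If $C\ep<\delta$, then $J^*$ is injective on $\Hilb(F)$ and $H-\la$ is negative
definite on the image. The min-max principle gives the first inequality of
\eqref{eq:goal}.

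\subsection{The upper bound}

It suffices to show that a section $s\in\E_\la(H)$ vanishes if $\pi_mJ_ms$ is
orthogonal to $\Hilb(F_m)$ for every $m$. Indeed, projecting the sections
$\pi_mJ_ms$ onto the spaces $\Hilb(F_m)$ then embeds $\E_\la(H)$ in $\Hilb(F)$.

By Lemma \ref{lem:ladder}(2), the operator $T=(1-\pi_m)J_m$ satisfies
$TH\equiv(K+\Box)T$. On $\Gamma(F_m^\perp)$ we have
$K+\Box\geqslant\la+\delta$. So Lemma \ref{lem:intertwine} gives
\begin{equation}\label{eq:out}
\|(1-\pi_m)J_ms\|\leqslant C\ep\,\delta^{-1}\|s\|,
\qquad 0\leqslant m\leqslant p.
\end{equation}
For the other component we use Proposition \ref{prop:lowest}(2), followed by
Lemmas \ref{lem:ladder}(1) and \ref{lem:bounded}:
\[
\|\pi_mJ_ms\|\leqslant\sqrt2\,\|\ac\pi_mJ_ms\|
\leqslant\sqrt2\,\|\ac J_ms\|\leqslant C\|J_{m+1}s\|+C\ep\|s\| .
\]
With $\eta=\ep+\ep/\delta$, the two estimates add up to
\[
\|J_ms\|\leqslant C\|J_{m+1}s\|+C\eta\|s\|,\qquad 0\leqslant m<p .
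\]
Since $\pi_p=0$, \eqref{eq:out} also gives $\|J_ps\|\leqslant C\eta\|s\|$.
Descending from $m=p$ to $m=0$, we find $\|s\|=\|J_0s\|\leqslant C\eta\|s\|$.
So $s=0$ when $\eta$ is small. This proves \eqref{eq:goal}, and with it
Theorems \ref{theo:uniform} and \ref{theo:main}. \qed

\section{Proof of Theorem \ref{theo:kernel}}\label{sec:kernel}

Fix a unitary frame $(u_i)$ over $U$. The point $y$ ranges over a compact
subset of $U$, and all estimates are uniform in $y$. We take $k$ large.

\subsection{The Landau Hamiltonian}\label{sec:landau}

On $T_yM$, equipped with the measure $\mu_y=\om_y^n/n!$, the operators
\[
\mathsf a_i=\partial_{\bar z_i}+\tfrac12z_i,\qquad
\mathsf b_i=\partial_{z_i}+\tfrac12\bar z_i
\]
are the annihilation operators of $2n$ independent oscillators. The Landau
Hamiltonian is
\[
\Delta_y=\sum B_{ij}(y)\,\mathsf a_i^*\mathsf a_j+\tfrac12\op{tr}B(y)+V(y).
\]
The Hermite functions
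\[
h_{\al\be}=(2\pi)^{-n/2}(\al!\be!)^{-1/2}
(\mathsf a^*)^\al(\mathsf b^*)^\be e^{-|\xi|_y^2/4}
\]
form an orthonormal basis of $L^2(T_yM)$. Each is a polynomial times
$e^{-|\xi|_y^2/4}$.

Let $\pol_{m,m'}$ be the sum of the spaces $h_{\al\be}\otimes A_y$ with
$|\al|=m$ and $|\be|=m'$. Let $\pol^d$ be the sum of the $\pol_{m,m'}$ with
$m+m'\leqslant d$. On $\pol_{m,m'}$, the operator $\Delta_y$ is a direct sum of
copies of $\Box_y|_{\D_m\otimes A}$. The operators $\xi_l$ and
$\partial_{\xi_l}$ are linear combinations of the $\mathsf a_i$, the
$\mathsf b_i$ and their adjoints. So they change $m$ and $m'$ by at most one,
and their norm on $\pol^d$ is $\bigo(\sqrt{1+d})$.

Since $\mathsf a_i^*+\mathsf b_i=\bar z_i$ vanishes at the origin,
$h_{\al\be}(0)=(2\pi)^{-n/2}(-1)^{|\al|}\delta_{\al\be}$. Fix a unit vector $v$
of $A_y$, constant in the trivialisation, and set
\[
\kappa_m=\sum_{|\al|=m}h_{\al\al}(0)\,h_{\al\al}\otimes v\in\pol_{m,m}.
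\]
Then $\kappa_m$ is even and $\|\kappa_m\|\leqslant C(1+m)^{n/2}$. The Hermite
expansion of a Schwartz function $w$ gives
\begin{equation}\label{eq:dirac}
\langle w(0),v\rangle=\sum_m\langle w,\kappa_m\rangle .
\end{equation}

\subsection{Peaked sections}

Trivialise $L$ over $U$ by $\tau(\cdot,y)$ and a unit vector of $L_y$. In the
variable $\xi$ defined by $x=y+\ep\xi$,
\begin{equation}\label{eq:rescaled}
\ep\nabla_j=\partial_{\xi_j}
-i\sum_l\xi_l\int_0^1t\,\om_{lj}(y+t\ep\xi)\,dt,
\qquad\om_{lj}=\om(\partial_{x_l},\partial_{x_j}).
\end{equation}
At $\ep=0$, the corresponding derivatives along $\bar u_i(y)$ and $u_i(y)$ are
$\mathsf a_i$ and $-\mathsf a_i^*$.

By \eqref{eq:B}, $H$ is a finite sum of terms
$\ep^qf(y,\ep\xi)\,\xi^\gamma\partial_\xi^{\gamma'}$, with $f$ smooth,
$|\gamma|+|\gamma'|\leqslant2$ and $q+|\gamma|+|\gamma'|$ even. Its Taylor
series in $\ep$ is $\sum\ep^\ell H_\ell$, where $H_0=\Delta_y$. Each $H_\ell$
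is a polynomial in $(\xi,\partial_\xi)$ of degree $\leqslant\ell+2$ and of the
parity of $\ell$, depending smoothly on $y$.

Choose a real function $\chi\in\Ci_0(\R^{2n})$ equal to $1$ near $0$. For
$w\in\pol^d$, define $\Phi w\in\Gamma(A)$ by
\[
(\Phi w)(y+\ep\xi)=\ep^{-n}\chi(\ep^{1/2}\xi)\,w(\xi).
\]
Then $\|\Phi w\|\leqslant C\|w\|$. The Taylor remainders of order $N$ of the
functions $\ep^qf(y,\ep\xi)$ are $\bigo(\ep^N(1+|\xi|)^N)$. The derivatives of
$\chi(\ep^{1/2}\xi)$ are $\bigo(\ep^N|\xi|^{2N})$, since they vanish for
$|\xi|\leqslant c\ep^{-1/2}$. Therefore
\begin{equation}\label{eq:peaked}
\Bigl\|H\Phi w-\sum_{\ell<N}\ep^\ell\Phi H_\ell w\Bigr\|
\leqslant C_N\,\ep^N(1+d)^{N+1}\|w\|,\qquad w\in\pol^d .
\end{equation}

For $\zeta$ in a bounded subset of $\C\setminus\R$, define operators on
$\bigcup_d\pol^d$ by
\[
R_0=(\zeta-\Delta_y)^{-1},\qquad R_\ell=R_0\sum_{r=1}^\ell H_rR_{\ell-r}.
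\]
Then $R_\ell\kappa_m$ lies in $\pol^{2m+3\ell}$ and has norm at most
$C_\ell(1+m)^{C_\ell}|\op{Im}\zeta|^{-\ell-1}$. By \eqref{eq:peaked},
\[
(\zeta-H)\sum_{\ell<N}\ep^\ell\Phi R_\ell\kappa_m
=\Phi\kappa_m+\bigo\bigl(\ep^N(1+m)^{C_N}|\op{Im}\zeta|^{-N}\bigr)
\quad\text{in }L^2 .
\]

We apply $(\zeta-H)^{-1}$, whose norm is at most $|\op{Im}\zeta|^{-1}$, and use
the Helffer-Sj\"ostrand formula \cite[Theorem 14.8]{Zw}:
\[
\varphi(H)=-\frac1\pi\int_\C\bar\partial\tilde\varphi(\zeta)\,
(\zeta-H)^{-1}\,d^2\zeta .
\]
Here $\tilde\varphi\in\Ci_0(\C)$ extends $\varphi$, and
$\bar\partial\tilde\varphi$ vanishes to infinite order on $\R$. We obtain
\begin{equation}\label{eq:oneterm}
\varphi(H)\Phi\kappa_m=\sum_{\ell<N}\ep^\ell\Phi w_{\ell,m}
+\bigo\bigl(\ep^N(1+m)^{C_N}\bigr),
\end{equation}
where $w_{\ell,m}=-\frac1\pi\int\bar\partial\tilde\varphi\,
R_\ell\kappa_m\,d^2\zeta$.

The function $w_{\ell,m}$ has the parity of $\ell$. It is smooth in $y$,
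because the $y$-derivatives of $R_\ell\kappa_m$ are bounded by powers of
$|\op{Im}\zeta|^{-1}$. Moreover $R_\ell\kappa_m$ is rational in $\zeta$ and
vanishes at infinity. Its poles are eigenvalues of $\Box_y$ on the spaces
$\D_{m'}\otimes A$ with $|m'-m|\leqslant3\ell$. By partial fractions,
$w_{\ell,m}$ depends only on the jets of $\varphi$ at these eigenvalues. In
particular $w_{\ell,m}=0$ for $m\geqslant m_\ell$, with $m_\ell$ independent of
$y$. We set $w_\ell=\sum_mw_{\ell,m}$. By \eqref{eq:dirac}, $w_0$ is the kernel
$\varphi(\Delta_y)(\cdot,0)$ applied to $v$.

\subsection{Summation and pointwise estimates}

For $s\in\Gamma(A)$ we have $\langle s,\Phi w\rangle=\langle\tilde s,w\rangle$,
where
\[
\tilde s(\xi)=\ep^n\chi(\ep^{1/2}\xi)\,\rho(\ep\xi)\,s(y+\ep\xi)
\]
and $\rho$ is the density of $\mu$ with respect to $\mu_y$, so that
$\rho(0)=1$. On the support of $\tilde s$ we have $\ep|\xi|^2\leqslant C$.
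There, the operators \eqref{eq:rescaled} differ from their values at $\ep=0$ by
functions which are uniformly bounded, together with all their
$\xi$-derivatives. Hence
\[
\Bigl\|\bigl(1+\textstyle\sum\mathsf a_i^*\mathsf a_i\bigr)^q\tilde s\Bigr\|
\leqslant C_q\|s\|_{2q}.
\]
Since $\sum\mathsf a_i^*\mathsf a_i\,\kappa_m=m\kappa_m$, it follows that
$|\langle s,\Phi\kappa_m\rangle|\leqslant C_q(1+m)^{n/2-q}\|s\|_{2q}$.

Take $s=\varphi(H)^*s'$, which lies in $\E_\Lambda(H)$ for
$\Lambda=\max\op{supp}\varphi$. Lemma \ref{lem:bounded} gives
\begin{equation}\label{eq:decay}
\|\varphi(H)\Phi\kappa_m\|\leqslant C_q(1+m)^{-q}\qquad\text{for every }q .
\end{equation}
Applying \eqref{eq:dirac} to $\tilde s$, we identify the sum of these terms:
\[
\psi:=\sum_m\varphi(H)\Phi\kappa_m=\ep^nP_k(\cdot,y)\,v .
\]

Fix $N$. If $m\geqslant m_\ell$ for all $\ell<2N$, then \eqref{eq:oneterm}
bounds the $m$-th term by $C\ep^{2N}(1+m)^{C_{2N}}$. Taking the geometric mean
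with \eqref{eq:decay}, we can bound it by $C\ep^N(1+m)^{-2}$. For the finitely
many other values of $m$ we use \eqref{eq:oneterm} as it stands. Thus
\[
r_N:=\psi-\sum_{\ell<N}\ep^\ell\Phi w_\ell
\quad\text{satisfies}\quad\|r_N\|=\bigo(\ep^N).
\]

For each $q$, $\|\psi\|_q$ is bounded by Lemma \ref{lem:bounded}, and
$\|\Phi w_\ell\|_q$ is bounded by \eqref{eq:rescaled}. Integration by parts
then gives $\|r_N\|_q^2\leqslant C\|r_N\|\,\|r_N\|_{2q}=\bigo(\ep^N)$. In a
fixed local frame of $L$, each ordinary derivative costs at most a factor $k$.
So the Sobolev embedding yields
\[
\sup|r_N|\leqslant Ck^{n+1}\|r_N\|_{n+1}=\bigo(\ep^{N/2-2n-2}).
\]
We use this with a larger value of $N$, and note that
$\sup|\Phi w_\ell|=\bigo(\ep^{-n})$. The bound improves to
$\sup|r_N|=\bigo(\ep^{N-n})$.

The sections $\Phi w_\ell$ are supported within a distance $\bigo(\ep^{1/2})$
of $y$, which proves the decay away from the diagonal. On $U^2$, removing the
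cutoff $\chi$ changes the expansion by $\bigo(\ep^\infty)$, because of the
Gaussian factor. Theorem \ref{theo:kernel} follows, with
$c_\ell(y,\xi)v=(2\pi)^ne^{|\xi|_y^2/4}w_\ell(\xi)$. \qed

\subsection{Spectral projectors and local Weyl laws}\label{sec:consequences}

Let $a<b$ lie in $\R\setminus\Sigma$. By Theorem \ref{theo:main}, small fixed
intervals around $a$ and $b$ contain no eigenvalue of $H$ for large $k$. So
$1_{[a,b]}(H)=\varphi(H)$ for a smooth $\varphi$ equal to $1_{[a,b]}$ outside
these intervals. Theorem \ref{theo:kernel} therefore applies to $1_{[a,b]}(H)$
and to $H1_{[a,b]}(H)$. As $H$ is uniformly bounded below, it also applies to
any smooth function whose support is bounded above. This gives
\cite[Theorems 1.4 and 5.2]{C1}.

Suppose only that $a,b\notin\op{sp}\Box_y$. Choose
$\varphi_-\leqslant1_{[a,b]}\leqslant\varphi_+$ in $\Ci_0(\R)$, both equal to
$1_{[a,b]}$ near $\op{sp}\Box_y$. The traces of $\varphi_\pm(H)(y,y)$ have the
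same expansion. By parity it contains only integer powers of $k$, and its
leading term is $(k/2\pi)^n\op{tr}1_{[a,b]}(\Box_y)$. The trace of
$1_{[a,b]}(H)(y,y)$ lies between them, which gives the local Weyl law
\cite[Theorem 1.3]{C1}.

Finally, apply \eqref{eq:peaked} with $N=1$ to a unit eigenvector of $\Delta_y$
in $\pol_{m,0}$. This shows that each point of $\Sigma\cap(-\infty,\Lambda]$ is
within $\bigo(k^{-1/2})$ of $\op{sp}H$, which is the remaining half of
\cite[Theorem 1.2]{C1}.

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators
III, \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{BU} D. Borthwick and A. Uribe, Almost complex structures and geometric
quantization, \emph{Math. Res. Lett.} 3 (1996), 845--861.

\bibitem{C1} L. Charles, On the spectrum of nondegenerate magnetic Laplacians,
\emph{Anal. PDE} 17 (2024), 1907--1952; arXiv:2109.05508.

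\bibitem{C2} L. Charles, Landau levels on a compact manifold,
\emph{Ann. H. Lebesgue} 7 (2024), 69--121; arXiv:2012.14190.

\bibitem{C3} L. Charles, Resolvents of Bochner Laplacians in the semiclassical
limit, \emph{Comm. Partial Differential Equations}.

\bibitem{DK} C. Davis and W. M. Kahan, The rotation of eigenvectors by a
perturbation III, \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem{De} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse
pour la $d''$-cohomologie, \emph{Ann. Inst. Fourier} 35 (1985), 189--229.

\bibitem{Du} J. J. Duistermaat, \emph{The heat kernel Lefschetz fixed point
formula for the spin-c Dirac operator}, Birkh\"auser, 1996.

\bibitem{FT} F. Faure and M. Tsujii, \emph{Prequantum transfer operator for
symplectic Anosov diffeomorphism}, Ast\'erisque 375 (2015).

\bibitem{GU} V. Guillemin and A. Uribe, The Laplace operator on the $n$-th
tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$,
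\emph{Asymptotic Anal.} 1 (1988), 105--113.

\bibitem{IL} R. Iengo and D. Li, Quantum mechanics and quantum Hall effect on
Riemann surfaces, \emph{Nuclear Phys. B} 413 (1994), 735--753.

\bibitem{K1} Yu. A. Kordyukov, Semiclassical spectral analysis of the
Bochner-Schr\"odinger operator on symplectic manifolds of bounded geometry,
\emph{Anal. Math. Phys.} 12 (2022); arXiv:2012.14196.

\bibitem{K2} Yu. A. Kordyukov, Semiclassical asymptotic expansions for
functions of the Bochner-Schr\"odinger operator, \emph{Russ. J. Math. Phys.} 30
(2023); arXiv:2205.09011.

\bibitem{MM1} X. Ma and G. Marinescu, The spin$^c$ Dirac operator on high
tensor powers of a line bundle, \emph{Math. Z.} 240 (2002), 651--664.

\bibitem{MM2} X. Ma and G. Marinescu, Generalized Bergman kernels on symplectic
manifolds, \emph{Adv. Math.} 217 (2008), 1756--1815.

\bibitem{TP} C. Tejero Prieto, Holomorphic spectral geometry of magnetic
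Schr\"odinger operators on Riemann surfaces, \emph{Differential Geom. Appl.} 24
(2006), 288--310.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in
Mathematics 138, AMS, 2012.

\end{thebibliography}

\end{document}
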